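\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\TMat}{\mathbf{T}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\w}[1]{\mathsf{#1}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\ket}[1]{\lvert #1 \rangle}
\newcommand{\bra}[1]{\langle #1 \rvert}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
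\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Counterexamples for shifted edge labeled tableaux]{Transfer matrices and counterexamples for shifted edge labeled tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture of Robichaux, Yadav, and Yong that jeu de taquin on shifted edge labeled tableaux computes the structure coefficients of the Anderson--Fulton ring, and we show that their product is neither associative nor integral.
Our tool is a five-vertex model with edge labels whose transfer matrix commutes with jeu de taquin.
It proves the conjectured rule for skew shapes with separated rows, which include all Pieri and localization coefficients, and it reduces the counterexamples to a short computation by hand.
\end{abstract}

\maketitle

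\section{Introduction}
\label{sec:introduction}

The Lagrangian Grassmannian $X = \LG(n,2n)$ parameterizes the maximal isotropic subspaces of a symplectic vector space of dimension $2n$.
A Borel subgroup of the symplectic group has finitely many orbits on $X$.
Their closures, the Schubert varieties, are indexed by the strict partitions inside the staircase $\delta_n = (n, n-1, \dotsc, 1)$.
Pragacz~\cite{Pragacz} showed that the Schubert classes in $H^{\bullet}(X)$ multiply like Schur $Q$-functions.
Their structure coefficients are therefore given by the shifted jeu de taquin of Worley~\cite{Worley} and Sagan~\cite{Sagan}: up to a power of $2$, they count the standard tableaux of shape $\nu/\lambda$ that rectify to a fixed tableau of shape $\mu$.

In torus equivariant cohomology, the Schubert classes are represented by factorial $Q$-functions~\cite{Ikeda}, and the structure coefficients become polynomials in the simple roots with nonnegative coefficients~\cite{Graham}.
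For the ordinary Grassmannian, Thomas and Yong~\cite{TY18} extended jeu de taquin to the equivariant setting by placing extra labels on the horizontal edges of a tableau.
It is natural to look for a similar extension of shifted jeu de taquin.

A first case is obtained by sending the long simple root to a variable $z$ and all other simple roots to $0$.
This gives the structure coefficients of a ring $\fP$ of Anderson and Fulton, which governs Lagrangian degeneracy loci for a symplectic form with values in a line bundle (see~\cite{AF21}).
Robichaux, Yadav, and Yong~\cite{RYY19} introduced shifted edge labeled tableaux, whose extra labels lie below the diagonal boxes, along with a jeu de taquin for them.
From the numbers $d_{\lambda\mu}^{\nu}$ of tableaux that rectify to a superstandard tableau, they built a product and proved that it is commutative.
They conjectured that it is associative and that it is the product of $\fP$; that is, $d_{\lambda\mu}^{\nu}$ equals the normalized structure coefficient $\fd_{\lambda\mu}^{\nu}$~\cite[Conj.~10.1]{RYY19}.
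They proved this when $\nu = \lambda$ and $\mu$ is a single row~\cite[Thm.~10.3]{RYY19}.
Robichaux~\cite{Rob21} proved it when $\nu = \lambda$ has $\ell$ parts and $\mu \supseteq (\ell, \ell-1, \dotsc, \ell-m+1)$ has $m$ parts.
We are not aware of any later progress.

We approach the conjecture with an idea of Gunna and Scrimshaw~\cite{GS22}.
They observed that summing over the edge labels of a tableau deforms a single Boltzmann weight of a five-vertex model from $1$ to $1 + ay$, so that identities for edge labeled tableaux become commutation relations for transfer matrices.
We combine two rows of their model with a boundary that creates particles.
The resulting transfer matrix is multiplication by the generators of $\fP$ (Proposition~\ref{prop:pieri}).
Its deformed weight accounts exactly for the labels that jeu de taquin moves off the diagonal edges, so it commutes with slides (Lemma~\ref{lemma:commutation}).
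From this we prove the conjecture whenever no two of the first $\ell(\lambda)$ rows of $\nu/\lambda$ share a column (Theorem~\ref{thm:separated}).
This contains the cases above, as well as every coefficient with $\nu = \lambda$ and the full Pieri rule.

The same commutation relation then shows that the conjecture is false.
The definition of $d_{\lambda\mu}^{\nu}$ uses one particular order of slides, and other orders can give a wrong count.
By adding two long rows to $\lambda$ and $\mu$, we force such an order on the rows below them.
For
\[
\lambda = \mu = (6,5,3,2), \qquad \nu = (7,5,4,3,2,1),
\]
we obtain $d_{\lambda\mu}^{\nu} = 66112$ and $\fd_{\lambda\mu}^{\nu} = 66304$ (Theorem~\ref{thm:counterexample}).
It follows that the product of~\cite{RYY19} is not associative, and is not defined over $\ZZ[z]$, for any $n \geq 7$ (Corollary~\ref{cor:associative}).
We also give an infinite family with only three edge labels for which $d_{\lambda\mu}^{\nu}$ is too large (Theorem~\ref{thm:family}).
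Hence the rule cannot be repaired by only discarding tableaux or by only adding them.

Section~\ref{sec:background} contains the definitions and the statement of the conjecture.
In Section~\ref{sec:lattice}, we construct the lattice model and prove the positive results.
The counterexamples are computed in Section~\ref{sec:counterexamples}.

\section{Tableaux and structure coefficients}
\label{sec:background}

A \defn{box} is a pair $(i,j)$ of integers with $1 \leq i \leq j$, drawn in row $i$ and column $j$.
It is \defn{diagonal} if $i = j$.
We identify a strict partition $\lambda$, which we also call a \defn{shape}, with the set of boxes $(i,j)$ such that $j < i + \lambda_i$.
Its number of parts is $\ell(\lambda)$.
A box $x \notin \lambda$ is \defn{addable} to $\lambda$ if $\lambda + x := \lambda \cup \{x\}$ is a shape.
We write $(\alpha, \kappa)$ for the concatenation of two partitions, and in subscripts we abbreviate $(3,2)$ to $32$.

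\subsection{The Anderson--Fulton ring}

Let $c(u) = 1 + c_1 u + c_2 u^2 + \cdots$, and define $c_{p,q}$ by
\begin{equation}
\label{eq:cpq}
\sum_{p,q \in \ZZ} c_{p,q} u^p v^q = K(u,v) c(u) c(v),
\qquad
K(u,v) = \frac{u-v}{u+v+zuv},
\end{equation}
where $K$ is expanded as a power series in $v$.
For $q \geq 0$, this says
\[
c_{p,q} = \sum_{0 \leq a \leq b \leq q} (-1)^b \left( \binom{b}{a} + \binom{b-1}{a} \right) z^a c_{p+b-a} c_{q-b},
\]
with the convention $\binom{-1}{0} = 0$.
The \defn{Anderson--Fulton ring} is $\fP = \ZZ[z, c_1, c_2, \ldots] / (c_{p,p} \mid p > 0)$.
Anderson and Fulton showed that the Pfaffians $\sigma_{\lambda} = \Pf(c_{\lambda_i,\lambda_j})_{i<j}$, over all strict partitions $\lambda$, form a $\ZZ[z]$-basis of $\fP$; see~\cite[Sec.~10]{RYY19} or~\cite[Sec.~1]{Rob21}.
Here a part $0$ is appended to $\lambda$ if $\ell(\lambda)$ is odd.
The ring is graded by $\deg z = 1$ and $\deg c_r = r$, so we can define numbers $\fd_{\lambda\mu}^{\nu}$ by
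\[
\sigma_{\lambda} \sigma_{\mu} = \sum_{\nu} 2^{L - \Delta} z^{\Delta} \, \fd_{\lambda\mu}^{\nu} \, \sigma_{\nu},
\qquad
\Delta = \abs{\lambda} + \abs{\mu} - \abs{\nu},
\qquad
L = \ell(\lambda) + \ell(\mu) - \ell(\nu).
\]
In all proofs, we work over $\QQ$ and set $z = 2$.
The basis $P_{\lambda} = 2^{-\ell(\lambda)} \sigma_{\lambda}$ then satisfies
\[
P_{\lambda} P_{\mu} = \sum_{\nu} \fd_{\lambda\mu}^{\nu} P_{\nu}.
\]

\subsection{Shifted edge labeled tableaux}

The following definitions are from~\cite[Sec.~9]{RYY19}; see also~\cite[Sec.~2]{Rob21}.
A \defn{diagonal edge} of $\nu/\lambda$ is the lower edge of a diagonal box of $\nu$, where that box may lie in $\lambda$.
A \defn{shifted edge labeled tableau} of shape $\nu/\lambda$ uses each of the labels $1, \dotsc, N$ once, with one label in each box of $\nu/\lambda$ and a possibly empty set of labels on each diagonal edge.
The box labels increase along rows and down columns, and an edge label is larger than the box labels above it.

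To \defn{slide} into a maximal box $x$ of $\lambda$, place a hole in $x$.
Repeatedly exchange the hole with the smaller of the labels immediately to its right and immediately below it, and delete the hole when neither exists.
If the hole is in a diagonal box, then the label below it means the smallest label on its edge.
When that label is chosen, it moves into the box and the slide ends.
\defn{Row rectification} always slides into the lowest maximal box, until the inner shape is empty.
The \defn{superstandard tableau} $S_{\mu}$ has the labels $1, \dotsc, \abs{\mu}$ in the boxes of $\mu$, row by row from the top, and no edge labels.

\begin{dfn}
Let $d_{\lambda\mu}^{\nu}$ be the number of shifted edge labeled tableaux of shape $\nu/\lambda$ whose row rectification is $S_{\mu}$.
On the free $\QQ[z]$-module $R_n$ with basis $\{[\lambda] \mid \lambda \subseteq \delta_n\}$, define
\[
[\lambda] \star [\mu] = \sum_{\nu \subseteq \delta_n} 2^{L-\Delta} z^{\Delta} \, d_{\lambda\mu}^{\nu} \, [\nu].
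\]
\end{dfn}

\begin{conj}[{\cite[Sec.~9, Conj.~10.1]{RYY19}}]
\label{conj:RYY}
The product $\star$ is associative.
Moreover, $d_{\lambda\mu}^{\nu} = \fd_{\lambda\mu}^{\nu}$ for all strict partitions $\lambda, \mu, \nu$.
\end{conj}

\section{Lattice models}
\label{sec:lattice}

We begin by writing reverse slides as linear operators on words of boxes.
We then describe the states of a lattice model by such words and prove that its transfer matrix commutes with these operators.
Lastly, we show that both $d_{\lambda\mu}^{\nu}$ and $\fd_{\lambda\mu}^{\nu}$ factor when the upper rows are separated from the lower rows.

\subsection{Conventions}

A \defn{chain} from $\lambda$ to $\nu$ is a word $\tau = x_1 \dotsm x_n$ listing the boxes of $\nu/\lambda$ so that each $\lambda + x_1 + \cdots + x_k$ is a shape.
The empty chain is $\varepsilon$.
We identify standard tableaux of straight shape with chains from $\emptyset$.
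The chain of a shifted edge labeled tableau lists its boxes in increasing order of their labels and forgets the edge labels.

Let $\tau$ be a chain from $\lambda$, and let $x$ be addable to $\lambda$.
We recursively define a sum $\tau * x$ of chains from $\lambda + x$.
If $x$ does not occur in $\tau$, then $\tau * x = \tau$.
Otherwise, write $\tau = \tau_1 x \tau_2$ and set
\begin{equation}
\label{eq:push}
\tau * x = \sum_{x'} \tau_1 x' (\tau_2 * x') +
\begin{cases} \tau_1 \tau_2 & \text{if $x$ is diagonal}, \\ 0 & \text{otherwise}, \end{cases}
\end{equation}
where $x'$ runs over the boxes immediately to the right of or below $x$ that are addable to $\lambda + \tau_1 + x$.
We extend $*$ linearly.
For a chain $O = o_1 \dotsm o_p$ from $\lambda$, put $\tau * O = (\cdots(\tau * o_1) \cdots) * o_p$.
The terms of such a sum are always counted with multiplicity.
For standard tableaux $O$ and $S$, let $d(O,S;\nu)$ be the number of terms of $S * O$ that end at $\nu$.

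\begin{ex}
We have $S_{(2)} * S_{(1)} = (1,2)(1,3) + (1,2)(2,2) + (1,2)$.
The three terms end at $(3)$, $(2,1)$, and $(2)$, in agreement with $P_1 P_2 = P_3 + P_{21} + P_2$.
\end{ex}

\begin{lemma}
\label{lemma:reverse}
We have $d_{\lambda\mu}^{\nu} = d(S_{\lambda}, S_{\mu}; \nu)$.
\end{lemma}

\begin{proof}
Let $T$ be a shifted edge labeled tableau with chain $\tau$, and let $x$ be addable to its inner shape.
We claim that $\tau * x$ is the sum of the chains of all $T'$ whose slide into $x$ is $T$.
The lemma follows, since row rectification slides into the boxes of $S_{\lambda}$ in reverse order.

Let $T_k$ be the union of the inner shape and the boxes with labels at most $k$.
A filling is a tableau exactly when every $T_k$ is a shape and every edge label $k$ lies below a box of $T_k$.
A slide can be performed by visiting the labels in increasing order.
A label moves exactly when it is immediately to the right of or below the hole at the time of its visit.

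We can therefore recover $T'$ from $T$ in the same order, starting with the hole at $x$.
As long as the hole exists, it is an addable box of $T_k$, and $T'_k$ is $T_k$ together with the hole.
A label of $T$ that is not in the position of the hole has not moved.
The label in that position came either from an addable neighbor $x'$, which becomes the new hole, or from the edge below it if the position is diagonal, after which there is no hole.
By the criterion above, every sequence of such choices gives a tableau $T'$, and $T'$ slides to $T$.
These are the choices in~\eqref{eq:push}.
\end{proof}

We record the computation of $S * O$ in a variant of Fomin's growth diagrams~\cite{Fomin}.
Let $O$ and $S$ be chains of lengths $p$ and $q$ from the same shape.
A \defn{growth diagram} with sides $O$ and $S$ is an array of shapes $\gamma_{i,j}$, for $0 \leq i \leq p$ and $0 \leq j \leq q$, whose column $0$ follows $O$, whose row $0$ follows $S$, and which obeys the following local rule.
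\begin{itemize}
\item If $\gamma_{i,j-1} = \gamma_{i-1,j} = \gamma_{i-1,j-1} + x$, then $\gamma_{i,j}$ is obtained from this shape by adding a box immediately to the right of or below $x$. If $x$ is diagonal, we may instead add nothing.
\item Otherwise, $\gamma_{i,j} = \gamma_{i,j-1} \cup \gamma_{i-1,j}$.
\end{itemize}
We read rows and columns as chains by ignoring repeated shapes.
The passage from one row to the next is then~\eqref{eq:push}.
Hence $S * O$ is the sum of the last rows of all these diagrams, and $O * S$ is the sum of their last columns.
Counting diagrams with \defn{corner} $\gamma_{p,q} = \nu$ gives
\begin{equation}
\label{eq:symmetry}
d(O,S;\nu) = d(S,O;\nu).
\end{equation}
For superstandard tableaux, this is the commutativity proved in~\cite{RYY19}.

\subsection{Lattice model for the Pieri rule}

Put $\theta = 1 + 2y$.
We encode a shape $\lambda$ by particles at the positions $\lambda_1, \dotsc, \lambda_{\ell(\lambda)} \in \ZZ_{>0}$.
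Our model has two rows, with columns indexed by $\ZZ_{>0}$ and edges labeled $1$ (a particle) or $0$.
Listing the edges at a vertex in the order left, bottom; right, top, the Boltzmann weights are
\[
\begin{array}{ccccccc}
\toprule
 & 00;00 & 01;01 & 10;10 & 01;10 & 10;01 & 11;11 \\
\midrule
\text{upper row} & 1 & 1 & y & 1 & y & 0 \\
\text{lower row} & 1 & \theta & 0 & y & 1 & y \\
\bottomrule
\end{array}
\]
and all other weights are $0$.
The upper row is the model of~\cite[Sec.~3.2]{GS22} with all parameters $a_j = 0$.
The lower row is the same model with all $a_j = 2$, reflected left to right and with $0 \leftrightarrow 1$ on the vertical edges.
We allow a particle to enter the lower row from the left with weight $2y$.
No particle enters the upper row from the left, and none leaves to the right.

Let $\bra{\nu} \TMat(y) \ket{\lambda}$ be the partition function with bottom boundary $\lambda$ and top boundary $\nu$.
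A state is determined by the shape $\rho$ between the two rows, which is subject to
\begin{equation}
\label{eq:state}
\lambda_i \leq \rho_i \leq \lambda_i + 1,
\qquad
\ell(\rho) = \ell(\nu),
\qquad
\nu_1 \geq \rho_1 > \nu_2 \geq \rho_2 > \cdots > \nu_{\ell(\nu)} \geq \rho_{\ell(\nu)}.
\end{equation}
Its weight is $2^{\ell(\nu) - \ell(\lambda)} y^{\abs{\nu/\lambda}} \theta^{e}$, where $e$ is the number of $i \leq \ell(\lambda)$ with $\rho_i = \lambda_i$.
In the language of~\cite{GS22}, each of these $e$ rows may carry an edge label.

A Pieri rule for the full equivariant cohomology of $X$ is due to Li and Ravikumar~\cite{LR16}.
We need the following form of it for $\fP$, which we derive by the usual raising operator method (\textit{cf.}~\cite[Ch.~III]{Macdonald}).

\begin{prop}
\label{prop:pieri}
We have $c(y) P_{\lambda} = \sum_{\nu} \bra{\nu} \TMat(y) \ket{\lambda} P_{\nu}$.
\end{prop}

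\begin{proof}
Let $f_{p,q} = c_{p,q} + c_{q,p}$.
Clearing the denominator in~\eqref{eq:cpq} gives $f_{p,q+1} + f_{p+1,q} + 2 f_{p,q} = 0$.
For $p > 0$, we have $f_{p,p} = 0$ and hence $f_{p,p+1} = 0$.
Induction on $q - p$ then shows $c_{p,q} = -c_{q,p}$ for all $p, q > 0$.

For $\alpha \in \ZZ_{\geq 0}^k$, let $\sigma_{\alpha}$ be the coefficient of $u^{\alpha}$ in $\prod_i c(u_i) \prod_{i<j} K(u_i,u_j)$.
Setting the last variable to $0$ shows $\sigma_{(\alpha,0)} = \sigma_{\alpha}$.
We have $K(u_i,u_j) = (w_i - w_j)/(w_i + w_j)$ for $w_i = u_i/(1+u_i)$, so Schur's Pfaffian identity gives $\prod_{i<j} K(u_i,u_j) = \Pf\bigl(K(u_i,u_j)\bigr)_{i<j}$ for even $k$.
Thus $\sigma_{\alpha} = \Pf(c_{\alpha_i,\alpha_j})_{i<j}$.
In particular, this extends our earlier notation, and $\sigma_{\alpha}$ is an alternating function of $\alpha \in \ZZ_{>0}^k$.

Let $\ell = \ell(\lambda)$, and let $U_i$ raise the $i$-th index of $\sigma$ by $1$.
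Take $y$ as an $(\ell+1)$-th variable and multiply the generating function by the factors $K(u_i,y)^{-1} = (\theta + y/u_i)/(1 - y/u_i)$.
This yields
\[
c(y) \sigma_{\lambda} = \prod_{i=1}^{\ell} \frac{\theta + y U_i}{1 - y U_i} \left( \sigma_{\lambda} + \frac{y}{1 - y U_{\ell+1}} \sigma_{(\lambda,1)} \right).
\]
By alternation, we can compute with $e_{\alpha_1} \wedge \cdots \wedge e_{\alpha_k}$ in place of $\sigma_{\alpha}$, where the $e_p$ are independent vectors.
The numerators produce the strict partitions $\rho$ with $\lambda_i \leq \rho_i \leq \lambda_i + 1$, each with coefficient $y^{\abs{\rho/\lambda}} \theta^e$.
The denominators replace every factor $e_{\rho_i}$ by $\sum_{s \geq 0} y^s e_{\rho_i + s}$.
Subtracting $y^{\rho_{i-1} - \rho_i}$ times the $(i-1)$-th of these sums from the $i$-th leaves the terms with $\rho_i + s < \rho_{i-1}$.
These are the conditions~\eqref{eq:state}, and passing from $\sigma$ to $P$ gives the power of $2$.
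\end{proof}

Since the $c_r$ generate the ring, the $P_{\kappa}$ with $\kappa \not\subseteq \nu$ span an ideal for every shape $\nu$.
We denote the quotient by $A_{\nu}$.
The coefficient of $y$ in Proposition~\ref{prop:pieri} is the Chevalley formula
\begin{equation}
\label{eq:chevalley}
P_1 P_{\lambda} = \ell(\lambda) P_{\lambda} + \sum_{x \text{ addable}} P_{\lambda + x}.
\end{equation}

\subsection{Commutation relation}

A chain $x_1 \dotsm x_n$ has a \defn{descent} at $k$ if $x_{k+1}$ is in a lower row than $x_k$.
It has a \defn{peak} at $k > 1$ if $k$ is a descent and $k-1$ is not.
The descents of a nonempty chain without peaks are $1, \dotsc, m-1$ for some $m$, which we call its \defn{run}.
In such a chain, $x_m$ is the first box in the lowest row that occurs, and no other letter can be diagonal.

For a chain $\tau$ of length $n$ from a shape with $\ell$ parts, define $\wt(\tau) = 0$ if $\tau$ has a peak.
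Otherwise, define
\begin{equation}
\label{eq:weight}
\wt(\tau) =
\begin{cases}
\theta^{\ell} & \text{if $n = 0$}, \\
y^n \theta^{\ell-m} (1 + \theta) & \text{if $\tau$ has run $m$ and no diagonal box}, \\
2 y^n \theta^{\ell+1-m} & \text{if $\tau$ has run $m$ and a diagonal box}.
\end{cases}
\end{equation}
A state $\rho$ gives a chain without peaks by listing $\rho/\lambda$ from top to bottom and then $\nu/\rho$ from left to right.
A chain with run $m$ arises from the state with $\abs{\rho/\lambda} = m$ and, if $x_m$ is not diagonal, also from the state with $\abs{\rho/\lambda} = m-1$.
Therefore
\begin{equation}
\label{eq:states_chains}
\bra{\nu} \TMat(y) \ket{\lambda} = \sum_{\tau \text{ from $\lambda$ to $\nu$}} \wt(\tau).
\end{equation}
We refine the transfer matrix to the formal sum $\HH_{\lambda} = \sum_{\tau} \wt(\tau) \, \tau$ over all chains from $\lambda$.

The next lemma says that $\HH_{\lambda}$ commutes with slides.
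The invariance of a weighted sum of tableaux under slides is also central to~\cite{TY18}.
We use two standard facts about ordinary shifted slides, without edge labels (\textit{cf.}~\cite{Haiman}).
Both are seen by restricting a slide to two or three consecutive labels.
First, a slide preserves the set of peaks.
Second, it preserves the set of descents, except that the descent $k$ disappears when the labels $k, k+1$ move from $(i,i+1), (i+1,i+1)$ to $(i,i), (i,i+1)$.

\begin{lemma}
\label{lemma:commutation}
If $x$ is addable to $\lambda$, then $\HH_{\lambda} * x = \HH_{\lambda + x}$.
\end{lemma}

\begin{proof}
Fix a chain $\tau'$ of length $n$ from $\lambda + x$, and let $\tau$ be its ordinary slide into $x$.
Consider each $0 \leq k \leq n$ such that the hole is in a diagonal box after the first $k$ labels have been visited.
For such $k$, let $\tau^{(k)}$ consist of the first $k$ letters of $\tau$, then this diagonal box, and then the last $n-k$ letters of $\tau'$.
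By~\eqref{eq:push}, the coefficient of $\tau'$ in $\HH_{\lambda} * x$ is
\begin{equation}
\label{eq:coefficient}
\wt(\tau) + \sum_k \wt(\tau^{(k)}).
\end{equation}
We must show that this equals $\wt(\tau')$.

Suppose some $\tau^{(k)}$ has no peak.
Then its run ends at the inserted diagonal box.
Since slides do not create descents, $\tau'$ has descents at $1, \dotsc, k-1$ and none after $k$, so $\tau'$ has no peak.
Consequently, if $\tau'$ has a peak, then every term of~\eqref{eq:coefficient} vanishes.

Now let $\tau'$ have no peak, with run $m$ if $n > 0$.
Put $\ell = \ell(\lambda)$ and
\[
s = (\ell+1,\ell+1), \qquad t = (\ell+1,\ell+2), \qquad s' = (\ell+2,\ell+2).
\]
Note that $\lambda + x$ has $\ell+1$ parts if $x = s$ and $\ell$ parts otherwise.
There are five cases.

\emph{Case 1: the hole is never in a diagonal box.}
The chains $\tau$ and $\tau'$ have the same descents and the same diagonal boxes, so they have the same weight.

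\emph{Case 2: $x \neq s$ and the hole reaches the diagonal.}
The label $m$ moves up from $s$.
The box $(\ell,\ell+2)$ is therefore absent or has a label larger than $m$.
As there is no descent after $m$, the box $t$ is absent, and the hole stays at $s$.
Thus $\tau$ has run $m$ and no diagonal box, $\tau^{(m)}$ has run $m+1$, and $\tau^{(k)}$ has a peak for $k > m$.
The sum~\eqref{eq:coefficient} is
\[
y^n \theta^{\ell-m} (1 + \theta) + 2 y^{n+1} \theta^{\ell-m} = 2 y^n \theta^{\ell+1-m} = \wt(\tau').
\]

\emph{Case 3: $x = s$ and $t$ is not in $\tau'$.}
No label moves.
If $n = 0$, the sum is $\theta^{\ell} + 2y\theta^{\ell} = \theta^{\ell+1}$.
If $n > 0$, then $\tau^{(k)}$ is without peaks exactly for $k = m-1$ and $k = m$, and the sum is
\[
y^n \theta^{\ell-m} (1 + \theta) + 2 y^{n+1} (\theta^{\ell+1-m} + \theta^{\ell-m}) = y^n \theta^{\ell+1-m} (1 + \theta) = \wt(\tau').
\]

\emph{Case 4: $x = s$, and $\tau'$ contains $t$ but not $s'$.}
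The box $t$ has the label $m$, and the slide shifts row $\ell+1$ to the left.
The hole is diagonal for $k < m$, and only $\tau^{(m-1)}$ is without peaks.
Both $\tau$ and $\tau^{(m-1)}$ have run $m$, so the sum is
\[
2 y^n \theta^{\ell+1-m} + 2 y^{n+1} \theta^{\ell+1-m} = y^n \theta^{\ell+1-m} (1 + \theta) = \wt(\tau').
\]

\emph{Case 5: $x = s$, and $\tau'$ contains $t$ and $s'$.}
These boxes have the labels $m-1$ and $m$, which move to $s$ and $t$.
Hence $\tau$ has run $m-1$, and $\wt(\tau) = 2 y^n \theta^{\ell+2-m} = \wt(\tau')$.
Every $\tau^{(k)}$ contains both $s$ and $s'$, so it has a peak.
\end{proof}

\begin{cor}
\label{cor:pieri}
Let $O$ be any standard tableau of shape $\lambda$, and let $r \geq 1$.
The multiplicity of a chain $\tau$ in $S_{(r)} * O$ is the coefficient of $y^r$ in $\frac{1}{2} \wt(\tau)$.
In particular, $d(O, S_{(r)}; \nu) = \fd_{\lambda,(r)}^{\nu}$.
\end{cor}

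\begin{proof}
We have $\HH_{\emptyset} = \varepsilon + 2 \sum_{r \geq 1} y^r S_{(r)}$, and Lemma~\ref{lemma:commutation} gives $\HH_{\emptyset} * O = \HH_{\lambda}$.
The second claim follows from~\eqref{eq:states_chains}, Proposition~\ref{prop:pieri}, and $c_r = 2 P_{(r)}$.
\end{proof}

\subsection{Factorization}

Let $\alpha \subseteq \gamma$ be shapes with exactly $k$ parts, and let $\nu = (\gamma, \bar\nu)$ with $\bar\nu_1 < \alpha_k$.
Call a box \defn{lower} if it lies below row $k$ and \defn{upper} otherwise.
If $\tau$ is a chain between shapes that contain $\alpha$ and lie in $\nu$, let $\tau^{\downarrow}$ be its subword of lower boxes, translated by $(-k,-k)$.

\begin{lemma}
\label{lemma:factor}
With this notation, the following hold.
\begin{enumerate}
\item Let $O$ and $\tau$ be chains from $\alpha$ inside $\nu$, where $O$ has only lower boxes.
The growth diagrams inside $\nu$ with sides $O, \tau$ are in bijection with the growth diagrams inside $\bar\nu$ with sides $O^{\downarrow}, \tau^{\downarrow}$.
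The bijection applies $\downarrow$ to the last row and the last column, and the last column has only lower boxes.
\item If $\lambda = (\alpha, \bar\lambda)$ with $\bar\lambda \subseteq \bar\nu$, then for every $\mu$ we have
\[
\fd_{\lambda\mu}^{\nu} = \sum_{\kappa \subseteq \bar\nu} \fd_{\alpha\mu}^{(\gamma,\kappa)} \fd_{\bar\lambda\kappa}^{\bar\nu}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\bar\nu_1 < \alpha_k$, every upper box in the same column as a lower box of $\nu$ belongs to $\alpha$.
So whether a lower box of $\nu$ is addable depends only on the other lower boxes.
In computing $\tau * O$, the holes start at lower boxes and move right and down.
Thus~\eqref{eq:push} leaves the upper letters unchanged and acts on the lower letters as it does on $\tau^{\downarrow}$.
This proves~(1).

By Proposition~\ref{prop:pieri}, the $P_{(\beta,\kappa)}$ with $\alpha \subseteq \beta \subseteq \gamma$ and $\kappa \subseteq \bar\nu$ span an ideal of $A_{\nu}$.
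Identify it with $V \otimes A_{\bar\nu}$ by $P_{(\beta,\kappa)} \mapsto \ket{\beta} \otimes P_{\kappa}$, where $V$ has basis $\{\ket{\beta}\}$.
The conditions in~\eqref{eq:state} that relate rows $k$ and $k+1$ hold automatically, and the weight of a state is the product of the contributions of its upper and lower boxes and rows.
Hence $c(y)$ acts as an operator on $V$ tensored with multiplication by $c(y)$ on $A_{\bar\nu}$.
Every $c_r$, and therefore also $P_{\mu}$, acts $A_{\bar\nu}$-linearly.
Applying $P_{\mu}$ to $(\ket{\alpha} \otimes 1) P_{\bar\lambda}$ gives~(2).
\end{proof}

We say that $\nu/\lambda$ is \defn{separated} if $\nu_{i+1} < \lambda_i$ for all $1 \leq i < \ell(\lambda)$.
This places no condition on the rows of $\nu$ below those of $\lambda$.

\begin{thm}
\label{thm:separated}
If $\nu/\lambda$ is separated, then $d(S_{\lambda}, S; \nu) = \fd_{\lambda\mu}^{\nu}$ for every standard tableau $S$ of any shape $\mu$.
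Hence $d_{\lambda\mu}^{\nu} = \fd_{\lambda\mu}^{\nu}$ whenever $\nu/\lambda$ or $\nu/\mu$ is separated.
In particular, this holds if $\nu \in \{\lambda, \mu\}$ or if one of $\lambda, \mu$ has at most one part.
\end{thm}

\begin{proof}
We use induction on $\ell(\lambda)$.
The case $\lambda = \emptyset$ is trivial, and the case $\ell(\lambda) = 1$ follows from Corollary~\ref{cor:pieri} and~\eqref{eq:symmetry}.
For $\ell(\lambda) \geq 2$, write $\lambda = (\lambda_1, \bar\lambda)$ and $\nu = (\nu_1, \bar\nu)$.
Lemma~\ref{lemma:factor}(1) with $k = 1$ gives
\[
d(S_{\lambda}, S; \nu) = \sum_{\kappa \subseteq \bar\nu} \sum_{\tau} d(S_{\bar\lambda}, \tau^{\downarrow}; \bar\nu),
\]
where $\tau$ runs over the terms of $S * S_{(\lambda_1)}$ that end at $(\nu_1, \kappa)$.
By induction, each summand equals $\fd_{\bar\lambda\kappa}^{\bar\nu}$, and the inner sum has $\fd_{(\lambda_1),\mu}^{(\nu_1,\kappa)}$ terms.
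Lemma~\ref{lemma:factor}(2) completes the induction.
The other claims follow from Lemma~\ref{lemma:reverse} and~\eqref{eq:symmetry}.
\end{proof}

\section{Counterexamples}
\label{sec:counterexamples}

All of our counterexamples have the form
\begin{equation}
\label{eq:form}
\lambda = (\alpha_1, 5, 3, 2), \qquad \mu = (6,5,3,2), \qquad \nu = (\gamma_1, \gamma_2, 4,3,2,1), \qquad \gamma_2 < \alpha_1 \leq \gamma_1.
\end{equation}
We write $\alpha = (\alpha_1,5)$, $\beta = (6,5)$, and $\gamma = (\gamma_1,\gamma_2)$.
We first compute inside the staircase $\delta_4$ and then attach the two upper rows.

\subsection{Computations in the staircase}

We name the boxes of $\delta_4$ as follows, so that $\w{a}, \w{e}, \w{h}, \w{j}$ are diagonal:
\[
\begin{matrix}
\w{a} & \w{b} & \w{c} & \w{d} \\
 & \w{e} & \w{f} & \w{g} \\
 & & \w{h} & \w{i} \\
 & & & \w{j}
\end{matrix}
\]
For a standard tableau $O$ inside $\delta_4$, let $v_O$ be the sum of the terms of $S_{32} * O$ that stay inside $\delta_4$.
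The operation $*$ never shrinks the final shape of a chain, so we may discard all other terms at every step.
Let $N(O) = d(O, S_{32}; \delta_4)$, which is the number of terms of $v_O$ ending at $\delta_4$.

We start from $S_{32} = \w{abcef}$.
Each of the following lines comes from an earlier one by a single application of~\eqref{eq:push}:
\begin{align*}
v_{\w{a}} &= \w{bcdef} + \w{becfh} + \w{bcef} + \w{becf}, \\
v_{\w{ab}} &= \w{ecdfg} + \w{ecdfh} + \w{cedfh} + \w{cdef} + \w{cedf} + \w{ecdf} + 2\w{cefh} + 2\w{ecfh} + 2\w{ecf}, \\
v_{\w{abc}} &= \w{efdgh} + \w{efdhg} + \w{efdg} + 2\w{efdh} + 2\w{defh} + 2\w{edfh} + 2\w{edf} + 4\w{efh}, \\
v_{\w{abcd}} &= \w{efghi} + 2\w{efgh} + 4\w{efh}, \\
v_{\w{abce}} &= \w{fhdgi} + 2\w{dfgh} + 3\w{fdgh} + \w{fdhg} + 3\w{fhdg} + 3\w{fdg} + 6\w{dfh} + 6\w{fdh} + 2\w{fhd} + 2\w{df} + 8\w{fh}, \\
v_{\w{abcde}} &= v_{\w{abced}} = \w{fhgij} + \w{fghi} + 3\w{fhgi} + 6\w{fgh} + 2\w{fhg} + 8\w{fh}, \\
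v_{\w{abcef}} &= 2\w{dhgi} + 4\w{hdgi} + 6\w{dgh} + 2\w{dhg} + 10\w{hdg} + 2\w{dg} + 8\w{dh} + 8\w{hd} + 8\w{h}, \\
v_{\w{abe}} &= \w{cfdgh} + 2\w{cdfg} + \w{cfdg} + 3\w{cdfh} + 2\w{cfdh} + 3\w{cdf} + 6\w{cfh} + 2\w{cf}, \\
v_{\w{abec}} &= v_{\w{abce}} + \w{fdhg} - \w{fhdg}, \\
v_{\w{abecf}} &= v_{\w{abcef}}, \\
v_{\w{abcefh}} &= v_{\w{abecfh}} = 12\w{dgi} + 20\w{dg} + 16\w{d} + 8\varepsilon.
\end{align*}
In particular, $N(O) = 0$ if $O$ has shape $(3,2)$ or $(3,2,1)$.
One more step shows that each of the five standard tableaux $O$ of shape $(4,2)$ has
\begin{equation}
\label{eq:v42}
v_O = p\,\w{hgij} + (6-p)\w{ghij} + 10\w{hgi} + 2\w{ghi} + 8\w{hg} + 8\w{gh} + 8\w{h},
\end{equation}
where $p$ depends on $O$:
\[
\begin{array}{cccccc}
\toprule
O & \w{abcdef} & \w{abcedf} & \w{abecdf} & \w{abcefd} & \w{abecfd} \\
\midrule
p & 2 & 2 & 3 & 4 & 4 \\
\bottomrule
\end{array}
\]
Continuing from~\eqref{eq:v42}, we obtain
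\begin{align*}
v_{O\w{g}} &= (10+p)\w{hij} + 8\w{hi} + 8\w{h}, &
v_{O\w{gh}} &= (28+2p)\w{ij} + 16\w{i} + 8\varepsilon, \\
v_{O\w{h}} &= (14-p)\w{gij} + 20\w{gi} + 16\w{g} + 8\varepsilon, &
v_{O\w{hg}} &= (34-p)\w{ij} + 16\w{i} + 8\varepsilon.
\end{align*}
The last two steps send $q\,\w{ij} + 16\w{i} + 8\varepsilon$ to $(q+16)\w{j} + 8\varepsilon$ and then to $(q+24)\varepsilon$.
Therefore
\begin{equation}
\label{eq:N}
\begin{array}{cccccccccc}
\toprule
\omega & \varepsilon & \w{g} & \w{h} & \w{gh} & \w{hg} & \w{ghi} & \w{hgi} & \w{ghij} & \w{hgij} \\
\midrule
N(O\omega) & 6 & 10+p & 14-p & 28+2p & 34-p & 44+2p & 50-p & 52+2p & 58-p \\
\bottomrule
\end{array}
\end{equation}
The dependence on $p$ shows that the count changes with the order of the slides.

For standard tableaux $B$ and $C$ of the same shape $\kappa \subseteq \delta_4$, define
\[
G(B,C) = \sum_{\omega \text{ a term of } v_C} N(B\omega),
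\qquad\qquad
g_{\kappa} = \sum_{\rho \subseteq \delta_4} \fd_{\kappa,32}^{\rho} \, \fd_{\rho,32}^{\delta_4}.
\]

\begin{lemma}
\label{lemma:values}
We have the following values, where $\kappa$ is the shape of $B$:
\[
\begin{array}{cccccccc}
\toprule
B & \varepsilon & \w{a} & \w{ab} & \w{abc} & \w{abe} & \w{abcefd} & \w{abcdefg} \\
\midrule
G(B,B) & 0 & 6 & 54 & 160 & 147 & 1508 & 1312 \\
g_{\kappa} & 0 & 6 & 54 & 160 & 146 & 1520 & 1312 \\
\bottomrule
\end{array}
\]
\end{lemma}

\begin{proof}
The first row is obtained by substituting~\eqref{eq:N} into the sums $v_B$.
Taking the terms in the order displayed above, the two entries that matter most are
\begin{align*}
G(\w{abe},\w{abe}) &= 36 + 2 \cdot 13 + 14 + 3 \cdot 11 + 2 \cdot 10 + 3 \cdot 6 = 147, \\
G(\w{abcefd},\w{abcefd}) &= 4 \cdot 54 + 2 \cdot 60 + 10 \cdot 46 + 2 \cdot 52 + 8 \cdot 30 + 8 \cdot 36 + 8 \cdot 10 = 1508.
\end{align*}

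For the second row, let $\kappa$ be the shape of an initial segment of $\w{abcdefghij}$.
Every $\rho/\kappa$ with $\rho \subseteq \delta_4$ is separated, so Theorem~\ref{thm:separated} lets us read $\fd_{\kappa,32}^{\rho}$ from $v_{S_{\kappa}}$.
This gives the first seven rows of the following table of the numbers $\fd_{\kappa,32}^{\rho}$:
\[
\begin{array}{ccccccccc}
\toprule
\kappa \backslash \rho & 32 & 42 & 321 & 43 & 421 & 431 & 432 & 4321 \\
\midrule
1 & 2 & 1 & 1 & 0 & 0 & 0 & 0 & 0 \\
2 & 2 & 3 & 4 & 1 & 2 & 0 & 0 & 0 \\
3 & 0 & 2 & 4 & 1 & 6 & 2 & 0 & 0 \\
4 & 0 & 0 & 0 & 0 & 4 & 2 & 1 & 0 \\
41 & 0 & 0 & 0 & 0 & 8 & 8 & 4 & 1 \\
42 & 0 & 0 & 0 & 0 & 8 & 16 & 12 & 6 \\
43 & 0 & 0 & 0 & 0 & 0 & 8 & 8 & 12 \\
\midrule
21 & 2 & 3 & 6 & 3 & 5 & 1 & 0 & 0 \\
31 & 0 & 2 & 8 & 3 & 14 & 9 & 1 & 0 \\
32 & 0 & 0 & 8 & 2 & 16 & 18 & 6 & 0 \\
\bottomrule
\end{array}
\]
By~\eqref{eq:chevalley}, the following relations hold in $A_{\delta_4}$:
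\begin{gather*}
P_{21} = (P_1 - 1) P_2 - P_3, \qquad P_{31} = (P_1 - 1) P_3 - P_4, \qquad P_{32} = (P_1 - 2) P_{31} - P_{41}, \\
P_{321} = (P_1 - 2) P_{32} - P_{42}, \qquad P_{421} = (P_1 - 2) P_{42} - P_{43}.
\end{gather*}
Multiply them by $P_{32}$ and apply~\eqref{eq:chevalley} again.
The first three give the last three rows of the table.
The other two give $\fd_{321,32}^{\delta_4} = 0 + 6 - 6 = 0$ and $\fd_{421,32}^{\delta_4} = 12 + 12 - 12 = 12$.
For $\rho = 431, 432, 4321$, Theorem~\ref{thm:separated} shows that $\fd_{\rho,32}^{\delta_4}$ is given by~\eqref{eq:N} with $p = 2$.
In the order of the columns of the table, we thus have
\[
\bigl( \fd_{\rho,32}^{\delta_4} \bigr)_{\rho} = (0, 6, 0, 12, 12, 32, 48, 56).
\]
The first entry is $g_{\emptyset}$, and the other $g_{\kappa}$ are the scalar products of this vector with the rows of the table.
\end{proof}

\subsection{Attaching the upper rows}

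Let $\lambda, \mu, \nu$ be as in~\eqref{eq:form}, and take $\downarrow$ with $k = 2$.
A \defn{top diagram} is a growth diagram $\Gamma$ with sides $S_{\alpha}$ and $S_{\beta}$ whose corner is $(\gamma, \kappa)$ for some $\kappa = \kappa(\Gamma) \subseteq \delta_4$.
Applying $\downarrow$ to its last row and its last column gives two standard tableaux $B(\Gamma)$ and $C(\Gamma)$ of shape $\kappa(\Gamma)$.

\begin{prop}
\label{prop:attach}
Summing over all top diagrams $\Gamma$, we have
\[
d_{\lambda\mu}^{\nu} = \sum_{\Gamma} G\bigl(B(\Gamma), C(\Gamma)\bigr),
\qquad\qquad
\fd_{\lambda\mu}^{\nu} = \sum_{\Gamma} g_{\kappa(\Gamma)}.
\]
\end{prop}

\begin{proof}
Cut a growth diagram with sides $S_{\lambda}, S_{\mu}$ and corner $\nu$ along row $\abs{\alpha}$.
Then cut the first piece along column $\abs{\beta}$.
This gives three blocks, the first of which is a diagram $\Gamma$ with sides $S_{\alpha}$ and $S_{\beta}$.
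Each of the other two has a side consisting of lower boxes.
Lemma~\ref{lemma:factor}(1) applies to both, after transposing if necessary, because $4 < \alpha_2 = \beta_2$.
They add no upper boxes, so $\Gamma$ is a top diagram.

The second block is equivalent to a diagram with sides $C(\Gamma)$ and $S_{32}$, whose last row is a term $\omega$ of $v_{C(\Gamma)}$.
The third block is then equivalent to a diagram with sides $S_{32}$ and $B(\Gamma)\omega$ and with corner $\delta_4$.
By~\eqref{eq:symmetry}, there are $N(B(\Gamma)\omega)$ of these.
This proves the first formula.

Applying Lemma~\ref{lemma:factor}(2) first to $\lambda$ and then to $\mu$ gives
\[
\fd_{\lambda\mu}^{\nu} = \sum_{\rho \subseteq \delta_4} \fd_{\alpha\mu}^{(\gamma,\rho)} \fd_{32,\rho}^{\delta_4} = \sum_{\kappa \subseteq \delta_4} \fd_{\alpha\beta}^{(\gamma,\kappa)} g_{\kappa}.
\]
Since $\gamma_2 < \alpha_1$, the skew shape $(\gamma,\kappa)/\alpha$ is separated.
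By Theorem~\ref{thm:separated}, the number of top diagrams with $\kappa(\Gamma) = \kappa$ is $\fd_{\alpha\beta}^{(\gamma,\kappa)}$.
\end{proof}

\begin{thm}
\label{thm:counterexample}
For $\lambda = \mu = (6,5,3,2)$ and $\nu = (7,5,4,3,2,1)$, we have
\[
d_{\lambda\mu}^{\nu} = 66112, \qquad\qquad \fd_{\lambda\mu}^{\nu} = 66304.
\]
Hence Conjecture~\ref{conj:RYY} is false.
\end{thm}

\begin{proof}
Here $\alpha = \beta = (6,5)$ and $\gamma = (7,5)$.
We enumerate the top diagrams by their last columns.
Let $\w{x} = (1,7)$, and use $\w{a}, \dotsc, \w{j}$ for the boxes of $\nu$ below row $2$.
Write the last column as $\pi_1 \pi_2$, where $\pi_1$ comes from the first row of $S_{\alpha}$ and $\pi_2$ from the second.

The chain $\pi_1$ is a term of $S_{(6)} * S_{\beta}$.
It has no peak, so it has at most one diagonal box.
Lemma~\ref{lemma:factor}(1) applies with $k = 1$ to the rest of the diagram.
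It shows that $\pi_1$ ends at $(7,5,s)$ for some $s \leq 4$, and that $\pi_2$ is the translate of a term of $S_{(5)} * R$ for a standard tableau $R$ of shape $(5,s)$.
By Corollary~\ref{cor:pieri}, the multiplicity of $\pi_2$ does not depend on $R$.
Hence the number of diagrams with last column $\pi_1 \pi_2$ is the product of the two multiplicities.

By~\eqref{eq:weight}, the weight of a chain of length $n$ from a shape with two parts has degree at most $n+2$.
So $\pi_1$ has at least four letters, which forces $s \in \{3,4\}$, and $\pi_2$ has at least three letters.
We list all remaining chains without peaks.
Each contains a diagonal box, so its multiplicity is the coefficient of $y^{r-n}$ in $\theta^{3-m}$, where $m$ is its run and $r$ is $6$ for $\pi_1$ and $5$ for $\pi_2$.
The multiplicities are shown in parentheses:
\[
\begin{array}{c@{\qquad}l@{\qquad}l}
\toprule
s & \pi_1 & \pi_2 \\
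\midrule
3 & \w{abcx}\ (4), \quad \w{xabc}\ (0) & \w{efd}\ (4), \quad \w{def}\ (0), \quad \w{defg}\ (2) \\
4 & \w{abcdx}\ (4), \quad \w{xabcd}\ (2) & \w{efg}\ (4) \\
\bottomrule
\end{array}
\]
Thus there are $4 \cdot 4 = 16$ top diagrams with $C(\Gamma) = \w{abcefd}$, there are $4 \cdot 2 + 6 \cdot 4 = 32$ with $C(\Gamma) = \w{abcdefg}$, and there are no others.
In particular, $C(\Gamma)$ is determined by $\kappa(\Gamma)$.
Since $\alpha = \beta$, the transpose of a top diagram is a top diagram, and so $B(\Gamma) = C(\Gamma)$.
Proposition~\ref{prop:attach} and Lemma~\ref{lemma:values} now give
\[
d_{\lambda\mu}^{\nu} = 16 \cdot 1508 + 32 \cdot 1312 = 66112,
\qquad
\fd_{\lambda\mu}^{\nu} = 16 \cdot 1520 + 32 \cdot 1312 = 66304. \qedhere
\]
\end{proof}

\begin{cor}
\label{cor:associative}
For every $n \geq 7$, the product $\star$ on $R_n$ is not associative, and its structure coefficients do not all lie in $\ZZ[z]$.
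\end{cor}

\begin{proof}
The triple in Theorem~\ref{thm:counterexample} has $L = 2$ and $\Delta = 10$.
The coefficient of $[\nu]$ in $[\lambda] \star [\mu]$ is therefore $\frac{1033}{4} z^{10}$, whereas the coefficient of $\sigma_{\nu}$ in $\sigma_{\lambda} \sigma_{\mu}$ is $259 z^{10}$.

Suppose $\star$ is associative.
Set $z = 2$ and identify $[\kappa]$ with $\sigma_{\kappa} \in A_{\delta_n}$.
By Theorem~\ref{thm:separated}, we have $1 \star F = F$ and $c_r \star F = c_r F$ for all $F \in A_{\delta_n}$.
Associativity then gives $(c_r F) \star F' = c_r (F \star F')$.
Since the monomials in the $c_r$ span $A_{\delta_n}$, it follows that $F \star F' = F F'$ for all $F, F'$.
This contradicts Theorem~\ref{thm:counterexample}.
\end{proof}

The error can also have the opposite sign, and it already occurs when $\Delta = 3$.

\begin{thm}
\label{thm:family}
For $M \geq 10$, let $\lambda = (M,5,3,2)$, $\mu = (6,5,3,2)$, and $\nu = (M+4,9,4,3,2,1)$.
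Then $\Delta = 3$ and $d_{\lambda\mu}^{\nu} = \fd_{\lambda\mu}^{\nu} + 8$.
\end{thm}

\begin{proof}
Every top diagram has $\abs{\kappa(\Gamma)} \leq \abs{\alpha} + \abs{\beta} - \abs{\gamma} = 3$.
A shape with at most three boxes has only one standard tableau, so $B(\Gamma) = C(\Gamma) \in \{\varepsilon, \w{a}, \w{ab}, \w{abc}, \w{abe}\}$.
By Proposition~\ref{prop:attach} and Lemma~\ref{lemma:values}, the difference $d_{\lambda\mu}^{\nu} - \fd_{\lambda\mu}^{\nu}$ is the number of top diagrams with $\kappa(\Gamma) = (2,1)$.
By Theorem~\ref{thm:separated} and Lemma~\ref{lemma:factor}(2), this number is
\[
\sum_{\rho \subseteq (9,2,1)} \fd_{(M),(6,5)}^{(M+4,\rho)} \, \fd_{(5),\rho}^{(9,2,1)}.
\]
For degree reasons, only $\abs{\rho} = 7$ contributes.
By Corollary~\ref{cor:pieri}, the two factors then count the chains without peaks from $(6,5)$ to $(M+4,\rho)$ and from $\rho$ to $(9,2,1)$.
The first requires $\rho_1 \geq 5$, and the second requires $\ell(\rho) \geq 2$.
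This leaves $\rho = (5,2)$ and $\rho = (6,1)$, and in each case both factors equal $2$.
\end{proof}

When $\Delta = 0$, there are no edge labels, and $d_{\lambda\mu}^{\nu} = \fd_{\lambda\mu}^{\nu}$ is the rule of Worley and Sagan.
We have not shown that our counterexamples are the smallest ones.

\begin{problem}
Decide whether $d_{\lambda\mu}^{\nu} = \fd_{\lambda\mu}^{\nu}$ whenever $\Delta \in \{1,2\}$, and find the least $n$ for which the product on $R_n$ is not associative.
\end{problem}

\begin{remark}
Our results concern row rectification to a superstandard tableau, as in Conjecture~\ref{conj:RYY}.
They do not exclude that some other choice of tableaux $O$ and $S$ for each pair of shapes gives $d(O,S;\nu) = \fd_{\lambda\mu}^{\nu}$ for all $\nu$.
By Corollary~\ref{cor:pieri}, every choice gives the correct Pieri rule, so the argument for Corollary~\ref{cor:associative} shows that a choice is correct if and only if its product is associative.
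\end{remark}

\begin{thebibliography}{RYY19}

\bibitem[AF21]{AF21}
D.~Anderson and W.~Fulton.
Schubert polynomials in types A and C.
Preprint, arXiv:2102.05731, 2021.

\bibitem[Fom99]{Fomin}
S.~Fomin.
Knuth equivalence, jeu de taquin, and the Littlewood--Richardson rule.
Appendix~1 to Chapter~7 of R.~P. Stanley, \emph{Enumerative Combinatorics}, Vol.~2. Cambridge University Press, 1999.

\bibitem[Gra01]{Graham}
W.~Graham.
Positivity in equivariant Schubert calculus.
\emph{Duke Math. J.}, 109:599--614, 2001.

\bibitem[GS22]{GS22}
A.~Gunna and T.~Scrimshaw.
Integrable systems and crystals for edge labeled tableaux.
Preprint, arXiv:2202.06004, 2022.

\bibitem[Hai92]{Haiman}
M.~D. Haiman.
Dual equivalence with applications, including a conjecture of Proctor.
\emph{Discrete Math.}, 99:79--113, 1992.

\bibitem[Ike07]{Ikeda}
T.~Ikeda.
Schubert classes in the equivariant cohomology of the Lagrangian Grassmannian.
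\emph{Adv. Math.}, 215:1--23, 2007.

\bibitem[LR16]{LR16}
C.~Li and V.~Ravikumar.
Equivariant Pieri rules for isotropic Grassmannians.
\emph{Math. Ann.}, 365:881--909, 2016.

\bibitem[Mac95]{Macdonald}
I.~G. Macdonald.
\emph{Symmetric Functions and Hall Polynomials}.
Oxford University Press, second edition, 1995.

\bibitem[Pra91]{Pragacz}
P.~Pragacz.
Algebro-geometric applications of Schur $S$- and $Q$-polynomials.
In \emph{Topics in Invariant Theory}, Lecture Notes in Math. 1478, pages 130--191. Springer, 1991.

\bibitem[Rob21]{Rob21}
C.~Robichaux.
Shifted edge labeled tableaux and localizations.
Preprint, arXiv:2111.02971, 2021.

\bibitem[RYY19]{RYY19}
C.~Robichaux, H.~Yadav, and A.~Yong.
Equivariant cohomology, Schubert calculus, and edge labeled tableaux.
arXiv:1908.11224, 2019.

\bibitem[Sag87]{Sagan}
B.~E. Sagan.
Shifted tableaux, Schur $Q$-functions, and a conjecture of R.~Stanley.
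\emph{J. Combin. Theory Ser. A}, 45:62--103, 1987.

\bibitem[TY18]{TY18}
H.~Thomas and A.~Yong.
Equivariant Schubert calculus and jeu de taquin.
\emph{Ann. Inst. Fourier}, 68:275--318, 2018.

\bibitem[Wor84]{Worley}
D.~R. Worley.
\emph{A theory of shifted Young tableaux}.
PhD thesis, Massachusetts Institute of Technology, 1984.

\end{thebibliography}
\end{document}
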